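\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterproposition}{Proposition}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\renewcommand{\theletterproposition}{\Alph{letterproposition}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
\Large\textsc{Horikawa surfaces with extremal cotangent dimension:\\ elementary proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
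Brotbek, De Oliveira and Rousseau proved that a generic Horikawa surface carries no symmetric differentials, while certain special ones have big cotangent bundle. We give short proofs of both statements, together with their vanishing theorems for double covers and their orbifold bigness criterion. For the vanishing, we evaluate a symmetric differential on a vector field of the base and compare two degrees on the branch curve. For the bigness, we apply Riemann--Roch and write down a single equation. This equation gives examples for every $p_g\geqslant 10$.

\medskip
\noindent\textbf{keywords:} symmetric differentials; vector fields; double covers; big cotangent bundle; Campana multiple fibers; Horikawa surfaces

\section{Introduction}

Interest in surfaces with big cotangent bundle goes back to Bogomolov \cite{Bog}, who used symmetric differentials to control the rational and elliptic curves on surfaces of general type with $c_1^2>c_2$. McQuillan \cite{McQ} did the same for entire curves, confirming the Green--Griffiths--Lang conjecture for these surfaces. Criteria based on fibrations \cite{Sak} or on the singularities of the canonical model \cite{RR,ADOW} give bigness at lower slopes $K^2/\chi$.

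At the lower edge of the geography lie the Horikawa surfaces, the minimal surfaces of general type with $K^2=2p_g-4$. Brotbek, De Oliveira and Rousseau \cite{BDR} showed that both extremes of the cotangent dimension occur among them. Our purpose is to give simpler proofs of the five main statements of \cite{BDR}. Apart from textbook surface theory, the only result we quote is Horikawa's list of branch curves, which is needed to say what the strata in Theorem \ref{thm:B} are. Section \ref{bg} fixes the notation.

In Section \ref{fields} we show that an invariant symmetric differential on a double cover becomes a constant when it is evaluated on a suitable vector field of the base. In Section \ref{min} we apply this to the fields $t\partial_t+\lambda x\partial_x$ on $\PP^2$ and on the Hirzebruch surfaces $\FF_d$. These fields vanish at the origin, so the constant is zero. The next three theorems all follow.

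\begin{lettertheorem}\label{thm:A} (Corollary \ref{smooth})
The cotangent bundle of a smooth double cover $X$ of $\PP^2$ or $\FF_d$ is never big. If the branch curve is not a union of fibers of a ruling of $\FF_d$, then $H^0(X,S^m\Omega^1_X)=0$ for all $m\geqslant1$.
\end{lettertheorem}

The moduli space $\mathcal H_{p_g}$ of Horikawa surfaces is divided into strata $\mathcal H^{(d)}_{p_g}$, according to whether the surface is obtained from a double cover of $\FF_d$ or of $\PP^2$ (the case $d=\infty$).

\begin{lettertheorem}\label{thm:B} (Theorem \ref{generic})
In every stratum $\mathcal H^{(d)}_{p_g}$, the generic surface $X$ satisfies $H^0(X,S^m\Omega^1_X)=0$ for all $m\geqslant1$.
\end{lettertheorem}

In some strata the branch curve always contains the section $\Delta_0\subset\FF_d$ of self-intersection $-d$. This leads to the following statement.

\begin{lettertheorem}\label{thm:C} (Corollary \ref{nodal})
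Suppose that a double cover of $\FF_d$ has simple normal crossing branch divisor $\Delta_0+D$, with $D$ smooth and irreducible. Then its minimal resolution $X$ satisfies $H^0(X,S^m\Omega^1_X)=0$ for all $m\geqslant1$.
\end{lettertheorem}

In \cite{BDR} these theorems are deduced from vanishing results for logarithmic differentials. Those rest on a filtration of $S^m\Omega^1(\log D)$, its residue sequences, a \v Cech computation of a connecting map, and separate arguments for the different kinds of curves in $\PP^2$ and $\FF_d$. We keep two ideas from that proof: to pass to an invariant differential, and to examine its leading polar coefficient along the branch curve. Since we apply them to a single rational function, the logarithmic results are not needed, and we do not reprove them. Testing symmetric differentials against ambient vector fields is in the spirit of the work of Bogomolov and De Oliveira \cite{BDO} on subvarieties of projective spaces and abelian varieties. For double planes, Theorem \ref{thm:A} also follows from Xu's twisted vanishing theorem for weighted hypersurfaces \cite{Xu}, proved with the Euler and conormal sequences.

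Section \ref{max} concerns the opposite extreme. We first obtain the orbifold form of Sakai's criterion directly from Riemann--Roch, whereas \cite{BDR} relies on Sakai's addition formula and on his computation along a general fiber.

\begin{letterproposition}\label{prop:A} (Proposition \ref{big})
A smooth projective surface has big cotangent bundle if it admits a Campana fibration of general type whose general fiber has genus at least $2$.
\end{letterproposition}

We then apply the criterion to the double covers
\[
w^2=ac\,\bigl(e\,(x^2-b)^3+a^2\bigr),
\]
where $a,b,c,e$ are polynomials in $t$ of suitable degrees.

\begin{lettertheorem}\label{thm:D} (Theorem \ref{exist})
For every $p_g\geqslant10$, some Horikawa surface of geometric genus $p_g$ has big cotangent bundle.
\end{lettertheorem}

This range contains the values $p_g=5k-2$, $k\geqslant5$, obtained in \cite{BDR} by base change from a pair of cuspidal cubics. Our multiple fibers are the same as theirs. They occur in the lists of Ogg \cite{Ogg} and Namikawa--Ueno \cite{NU}, Stoppino \cite{Sto} used them to build Campana fibrations of general type, and the idea of placing five of them on a Horikawa surface is due to \cite{BDR}. With the equation above, their multiplicity follows from a parity argument. No classification of genus $2$ fibers, explicit resolution or base change is required.

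\section{Background on cotangent dimension and double covers}\label{bg}

\subsection{Cotangent dimension}

We work over $\CC$.

\begin{definition}
A smooth projective surface $X$ has \emph{minimal cotangent dimension} if $H^0(X,S^m\Omega_X^1)=0$ for all $m\geqslant1$. It has \emph{maximal cotangent dimension}, or \emph{big cotangent bundle}, if $\limsup_m h^0(X,S^m\Omega^1_X)/m^3>0$.
\end{definition}

The numbers $h^0(X,S^m\Omega^1_X)$ are birational invariants. In particular, if $X$ is ruled over a curve $C$, the K\"unneth formula on $C\times\PP^1$ gives
\begin{equation}\label{ruled}
h^0(X,S^m\Omega^1_X)=h^0(C,mK_C).
\end{equation}

\subsection{Hirzebruch surfaces and double covers}

We use the following facts from \cite[V.2]{Har}. The Picard group of $\FF_d$ is freely generated by a fiber $F$ and a section $\Delta_0$ with $\Delta_0^2=-d$, and $K_{\FF_d}=-2\Delta_0-(d+2)F$. For $\alpha,\beta>0$ and $\beta\geqslant\alpha d$, the class $\alpha\Delta_0+\beta F$ is base point free and has positive self-intersection. An irreducible curve on $\FF_d$ has positive self-intersection unless it is $\Delta_0$ or a fiber of a ruling (there are two rulings when $d=0$).

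Let $Y$ be a smooth projective surface and $B\in|2L|$ a nonzero reduced divisor. We denote by $\pi:X\to Y$ the minimal resolution of the double cover branched along $B$, and by $\iota$ the involution of $X$. If $B$ has only simple (ADE) singularities, then by \cite[III.7, V.22]{BHPV}
\begin{equation}\label{invariants}
K_X=\pi^*(K_Y+L),\qquad p_g(X)=p_g(Y)+h^0(Y,K_Y+L).
\end{equation}

\section{Symmetric differentials and vector fields}\label{fields}

Let $\pi:X\to Y$ be as above, and let $\omega\in H^0(X,S^m\Omega^1_X)$, $m\geqslant1$, be invariant under $\iota$. Then $\omega$ descends to a regular symmetric differential on $Y\setminus B$. Evaluating it on a global vector field $v$ of $Y$, we get a rational function
\[
\omega(v):=\omega(v,\dots,v)
\]
on $Y$, regular outside $B$.

\begin{lemma}\label{key}
Suppose that $B=D+E$, where $D$ is smooth and each of its components has positive self-intersection. If $v$ is tangent to $E$, and transverse to $D$ at the points of $D\cap E$, then $\omega(v)$ is constant.
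\end{lemma}

\begin{proof}
Near a smooth point of $B$, take coordinates $(u,s)$ on $Y$ with $B=\{u=0\}$, and $(z,s)$ on $X$ with $u=z^2$. Put $g=v(u)$. Then $dz(v)=g/(2z)$ and $ds(v)$ is holomorphic, so
\begin{equation}\label{local}
\omega(v)=\sum_{j=0}^m h_j\cdot(g/z)^j
\end{equation}
with $h_j$ holomorphic in $(z,s)$. If $v$ is tangent to $\{u=0\}$, then $z^2$ divides $g$ and \eqref{local} is holomorphic.

Suppose that $\omega(v)$ has a pole of order $k\geqslant1$ along an irreducible curve $C$. By what precedes, $C$ is a component of $D$ to which $v$ is not everywhere tangent. As $D$ is smooth, $C$ meets no other polar curve. Writing $N=\OO_C(C)$, we therefore have two nonzero sections:
\begin{itemize}
\item the normal component $\gamma\in H^0(C,N)$ of $v$, given locally by $g|_C$;
\item the leading coefficient $\sigma\in H^0(C,N^{k})$ of $\omega(v)$, given locally by $(u^k\omega(v))|_C$.
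\end{itemize}

We claim that $\gamma^{2k}$ divides $\sigma$. By hypothesis, a zero of $\gamma$ lies outside $E$, so \eqref{local} holds near it. Multiplying by $u^k=z^{2k}$ gives
\[
u^k\omega(v)=z\cdot(\text{holomorphic})+g^{2k}\Psi,
\qquad\text{where }\Psi=\sum_{j\geqslant 2k}h_j\cdot(g/z)^{j-2k}.
\]
Thus $g^{2k}\Psi$ is holomorphic. The only possible pole of $\Psi$ is $\{z=0\}$, and $g$ does not vanish identically there, so $\Psi$ is holomorphic. Setting $z=0$ proves the claim.

Counting zeros, we find $2k\,C^2\leqslant k\,C^2$, which contradicts $C^2>0$. Hence $\omega(v)$ has no poles and is constant.
\end{proof}

\section{Double covers with minimal cotangent dimension}\label{min}

\subsection{Double covers of the plane and of Hirzebruch surfaces}

\begin{theorem}\label{vanishing}
Let $Y$ be $\PP^2$ or $\FF_d$, and let $X$ be the minimal resolution of a double cover of $Y$ branched along $B=D+E$. Assume that $D$ is smooth with components of positive self-intersection, and that either $E=0$, or $Y=\FF_d$ and $E=\Delta_0$ is transverse to $D$. Then $X$ has minimal cotangent dimension.
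\end{theorem}

\begin{proof}
If $H^0(X,S^m\Omega^1_X)\neq0$, it contains an eigenvector of $\iota$, whose square is nonzero and invariant. So it is enough to show that every invariant $\omega$ of degree $m\geqslant1$ is zero.

Choose a standard affine chart $\CC^2\subset Y$, with coordinates $(t,x)$, whose origin is not on $B$. For $Y=\FF_d$ we do this as follows. Take a coordinate $t$ on $\PP^1$ such that the fibers $t=0$ and $t=\infty$ avoid $D\cap E$. Let $x$ be the usual fiber coordinate over $t\neq\infty$ on $\FF_d\setminus\Delta_0$, the total space of $\OO_{\PP^1}(d)$. Adding a constant to $x$ is an automorphism of $\FF_d$, and we use it to move the origin off $B$.

The scalings of $t$ and $x$ extend to $Y$, so the vector fields
\[
v_\lambda=t\,\partial_t+\lambda x\,\partial_x,\qquad\lambda\in\CC,
\]
are global. On $\FF_d$ they are tangent to $\Delta_0$ and restrict to $t\partial_t$ on it. They are therefore nonzero, and transverse to $D$, at the points of $D\cap E$. By Lemma \ref{key}, $\omega(v_\lambda)$ is constant, and its value at the origin is $0$. Writing $\omega=\sum_j\omega_j\,dt^{m-j}dx^j$ on $\CC^2\setminus B$, we obtain
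\[
\sum_j\omega_j\,t^{m-j}x^j\,\lambda^j=0\qquad\text{for all }\lambda\in\CC.
\]
Hence every $\omega_j$ vanishes.
\end{proof}

\begin{corollary}\label{smooth}
Let $X$ be a smooth double cover of $\PP^2$ or $\FF_d$. Then $\Omega^1_X$ is not big, and $X$ has minimal cotangent dimension if the branch curve $B$ is not a union of fibers of a ruling.
\end{corollary}

\begin{proof}
The curve $B$ is smooth. If it contains a fiber of a ruling, its other components are disjoint from that fiber, and so are fibers too. In this case $X$ is ruled, and $h^0(X,S^m\Omega^1_X)=O(m)$ by \eqref{ruled}. Otherwise every component of $B$ other than $\Delta_0$ has positive self-intersection, and Theorem \ref{vanishing} applies.
\end{proof}

\begin{corollary}\label{nodal}
Suppose that a double cover of $\FF_d$ has simple normal crossing branch divisor $\Delta_0+D$, with $D$ smooth and irreducible. Then its minimal resolution $X$ has minimal cotangent dimension.
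\end{corollary}

\begin{proof}
If $D^2>0$, apply Theorem \ref{vanishing}. If not, $D$ is a fiber of a ruling. Since $(\Delta_0+D)\cdot F$ is even, this forces $d=0$ and $D\sim\Delta_0$. Then $X\simeq\PP^1\times\PP^1$, and we conclude by \eqref{ruled}.
\end{proof}

\subsection{The generic surface of a Horikawa stratum}

By \cite[Theorem 1.6]{Hor}, every Horikawa surface is the minimal resolution of a double cover of a surface $Y$, branched along a curve $B$ with simple singularities, where either
\begin{enumerate}
\item $Y=\PP^2$ and $B$ has degree $8$ or $10$; or
\item $Y=\FF_d$ with $2d\leqslant p_g+2$, and $B\in|6\Delta_0+\beta F|$ with $\beta=p_g+2+3d$.
\end{enumerate}
The stratum $\mathcal H_{p_g}^{(d)}$ consists of the surfaces coming from one of these linear systems. Its generic surface corresponds to a general member $B$.

\begin{theorem}\label{generic}
In every stratum $\mathcal H_{p_g}^{(d)}$, the generic surface has minimal cotangent dimension.
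\end{theorem}

\begin{proof}
In case 1, and in case 2 when $\beta\geqslant6d$, the system $|B|$ is base point free with $B^2>0$. By Bertini's theorem its general member is smooth and irreducible.

If $\beta<6d$, then $B\cdot\Delta_0<0$, so $B=\Delta_0+D$ with $D\in|5\Delta_0+\beta F|$. The inequality $2d\leqslant p_g+2$ says that $\beta\geqslant5d$, so $|D|$ is base point free with $D^2>0$. Its general member is smooth, irreducible and transverse to $\Delta_0$.

In all cases Theorem \ref{vanishing} applies.
\end{proof}

\section{Campana fibrations and maximal cotangent dimension}\label{max}

Let $f:X\to C$ be a fibration of a smooth projective surface over a smooth curve. For $q\in C$, let $m_q$ be the smallest multiplicity of a component of the fiber $f^*q$.

\begin{definition}[\cite{Cam}]
Put $\Delta(f)=\sum_q(1-1/m_q)\,q$. We call $f$ a \emph{Campana fibration of general type} if $\deg(K_C+\Delta(f))>0$. One also says that its non-classical orbifold base is of general type.
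\end{definition}

The proof below begins with Campana's observation that orbifold forms pull back to holomorphic ones, as does the proof in \cite{BDR}. We then apply Bogomolov's Riemann--Roch count to a twist of $\Omega^1_X$. Removing a twist by multiplying by a section is a standard device, which also underlies Sakai's criterion \cite{Sak}.

\begin{proposition}\label{big}
If $f:X\to C$ is a Campana fibration of general type whose general fiber $F$ has genus at least $2$, then $\Omega^1_X$ is big.
\end{proposition}

\begin{proof}
For $\ell$ large and divisible, $\ell(K_C+\Delta(f))$ has a nonzero section vanishing at the point $f(F)$. In a coordinate $t$ centered at $q$, this section is a holomorphic multiple of $dt^\ell/t^{\ell(1-1/m_q)}$. Along a component of $f^*q$ of multiplicity $r\geqslant m_q$, its pullback has order at least
\[
\ell(r-1)-\ell r(1-1/m_q)=\ell(r/m_q-1)\geqslant0.
\]
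The pullback is thus a nonzero section $\theta\in H^0(X,S^\ell\Omega^1_X\otimes\OO_X(-F))$.

Let $V=\Omega_X^1\otimes\OO_X(nF)$, with determinant $M=K_X+2nF$. We have $F^2=0$ and $K_X\cdot F>0$. We can therefore fix $n>0$ so large that
\begin{gather*}
c_1(V)^2-c_2(V)=K_X^2-c_2(X)+3n\,K_X\cdot F>0,\\
h^0(M)\geqslant\chi(M)=\chi(\OO_X)+n\,K_X\cdot F>0,
\end{gather*}
where we used $h^2(M)=h^0(-2nF)=0$. For $m\geqslant1$, the class $mM-K_X=(m-1)M+2nF$ is then effective. Since $V^*\simeq V\otimes\OO_X(-M)$, Serre duality gives
\[
h^2(S^mV)=h^0\bigl(S^mV\otimes\OO_X(K_X-mM)\bigr)\leqslant h^0(S^mV).
\]
By Riemann--Roch,
\[
2h^0(S^mV)\geqslant\chi(S^mV)=\frac{c_1(V)^2-c_2(V)}{6}\,m^3+O(m^2).
\]
Multiplication by $\theta^{mn}$ embeds $H^0(X,S^mV)$ in $H^0(X,S^{m(1+\ell n)}\Omega^1_X)$, so $\Omega^1_X$ is big.
\end{proof}

\subsection{An equation for Horikawa surfaces with big cotangent bundle}

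\begin{theorem}\label{exist}
For every integer $p\geqslant10$, there is a Horikawa surface with $p_g=p$ and maximal cotangent dimension.
\end{theorem}

\begin{proof}
Let $d\in\{1,2\}$ have the parity of $p$. Choose homogeneous forms on $\PP^1$ with
\[
\deg a=d+4,\qquad\deg b=2d,\qquad\deg c=p-10,\qquad\deg e=8-4d,
\]
such that $ace\,(a^2-eb^3)$ has only simple zeros. To find them, start with $abe$ squarefree. The pencil spanned by $a^2$ and $eb^3$ has no base point, so after a general rescaling of $e$ the form $a^2-eb^3$ is squarefree. It is prime to $ae$, and it remains to take $c$ general.

Let $x\in H^0(\FF_d,\Delta_0+dF)$ and $y\in H^0(\FF_d,\Delta_0)$ be sections without common zeros. They are homogeneous coordinates on each fiber. Put
\[
P=x^2-by^2,\qquad H=eP^3+a^2y^6,\qquad B=\{acH=0\}\in|6\Delta_0+(p+2+3d)F|.
\]

\emph{The singularities of $B$ are simple.} We inspect $B$ over each point of $\PP^1$. Where $ae\neq0$, the zeros of $H$ on the fiber are given by $(x/y)^2=b+\zeta$ with $\zeta^3=-a^2/e$.
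\begin{itemize}
\item If $ae(a^2-eb^3)\neq0$, these are six distinct points. So $B$ is smooth there if $c\neq0$, and has six nodes if $c=0$.
\item If $a^2-eb^3=0$, the only multiple zero is $x=0$. The restriction $H|_{x=0}=(a^2-eb^3)y^6$ has a simple zero at this point, so $B$ is smooth.
\item If $e=0$, the only zero of $H$ on the fiber is $y=0$. The restriction $H|_{y=0}=ex^6$ has a simple zero at this point, so $B$ is smooth.
\item If $a=0$, then $bce\neq0$. The fiber lies in $B$ and meets $\{H=0\}$ at the two distinct zeros of $P$. Near either one we may set $y=1$ and use $u=a$ and $s=e^{1/3}P$ as coordinates. Then $B=\{u(s^3+u^2)=0\}$, which is the simple singularity $e_7$.
\end{itemize}
The class of $B$ is even. Let $\pi:X\to\FF_d$ be the minimal resolution of the double cover $w^2=acH$. By the first item, the induced fibration $f:X\to\PP^1$ has genus $2$.

\medskip
\emph{$X$ is a Horikawa surface.} By \eqref{invariants}, $K_X=\pi^*(\Delta_0+kF)$ with $k=(p+d-2)/2>d$. Thus $K_X$ is nef and big, and
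\[
K_X^2=2(2k-d)=2p-4,\qquad p_g(X)=h^0\bigl(\PP^1,\OO(k)\oplus\OO(k-d)\bigr)=p.
\]

\emph{$f$ is a Campana fibration of general type.} Let $G$ be any component of the fiber of $f$ over a zero of $a$, and let $\nu$ denote the order of vanishing along $G$. The multiplicity of $G$ is $\nu(a)$, and $\nu(c)=\nu(e)=0$. Suppose that $\nu(a)=1$. If $\nu(P)=0$, then $\nu(H)=0$. If $\nu(P)>0$, then $\nu(y)=0$, because $P$ and $y$ have no common zero. In that case
\[
\nu(a^2y^6)=2<3\leqslant\nu(eP^3),
\]
so $\nu(H)=2$. Either way $2\nu(w)=1+\nu(H)$ is odd, which is absurd.

Hence $m_q\geqslant2$ at each of the $d+4$ zeros $q$ of $a$, and
\[
\deg(K_{\PP^1}+\Delta(f))\geqslant-2+\frac{d+4}{2}>0.
\]
By Proposition \ref{big}, $\Omega^1_X$ is big.
\end{proof}

\begin{remark}
For $p=10$ one can take, in an affine coordinate $t$, the forms $a=t^6-2$ and $b=c=e=1$, since $a^2-1=(t^6-1)(t^6-3)$. So the minimal model of
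\[
w^2=(t^6-2)\bigl((x^2-1)^3+(t^6-2)^2\bigr)
\]
has $p_g=10$, $K^2=16$ and big cotangent bundle.
\end{remark}

\begin{remark}
It is shown in \cite{BDR} that a Horikawa surface with a genus $2$ Campana fibration of general type has $p_g\geqslant8$. The construction above thus settles the existence of such fibrations for every value of $p_g$ except $8$ and $9$.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[ADOW]{ADOW} Y.~D. Asega, B. De Oliveira and M. Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle}, Parts I and II; Part II is arXiv:2312.03190.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bog]{Bog} F. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

\bibitem[BDO]{BDO} F. Bogomolov and B. De Oliveira, \emph{Symmetric tensors and the geometry of subvarieties of $\PP^N$}, arXiv:math/0609471.

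\bibitem[BDR]{BDR} D. Brotbek, B. De Oliveira and E. Rousseau, \emph{Surfaces of general type with extremal cotangent dimension}, arXiv:2609.18798.

\bibitem[Cam]{Cam} F. Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. \textbf{117} (2005), 429--461.

\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Hor]{Hor} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976), 357--387.

\bibitem[McQ]{McQ} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES \textbf{87} (1998), 121--174.

\bibitem[NU]{NU} Y. Namikawa and K. Ueno, \emph{The complete classification of fibres in pencils of curves of genus two}, Manuscripta Math. \textbf{9} (1973), 143--186.

\bibitem[Ogg]{Ogg} A.~P. Ogg, \emph{On pencils of curves of genus two}, Topology \textbf{5} (1966), 355--362.

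\bibitem[RR]{RR} X. Roulleau and E. Rousseau, \emph{Canonical surfaces with big cotangent bundle}, Duke Math. J. \textbf{163} (2014), 1337--1351.

\bibitem[Sak]{Sak} F. Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 545--563.

\bibitem[Sto]{Sto} L. Stoppino, \emph{A note on fibrations of Campana general type on surfaces}, arXiv:1002.2789.

\bibitem[Xu]{Xu} W.-Y. Xu, \emph{Symmetric differentials on weighted hypersurfaces}, arXiv:2609.27625.

\end{thebibliography}

\end{document}
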